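\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb R}

\title{Online Embedding of Crossing Paths into the Plane:\\ Subquadratic but Superlinear Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic online embeddings into the Euclidean plane against an adaptive adversary. Licht, Newman and Rabinovich isolated the topological difficulty of this task in the {\em 2-paths game}, and showed that $q$ points of the game can be embedded with distortion $O(q^2)$. Offline, the answer is $\Theta(q)$.

We show that neither bound is the online answer. Our first result is an embedding with distortion $O(q^{8/5})$. Our second result is a lower bound of $\Omega(q^{3/2})$. Both bounds extend to every fixed nonplanar solid graph. In particular, embedding general metrics into the plane is polynomially harder online than offline. When contraction is measured only between the two paths, we obtain the tight bound $\Theta(q^{3/2})$. For ordinary distortion the exact exponent remains open.
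\end{abstract}

\section{Introduction}
Since the theorems of Johnson and Lindenstrauss~\cite{JL} and Bourgain~\cite{Bou}, low-distortion embeddings have become a standard algorithmic tool. In the online version of the problem the points arrive one at a time, and each is placed irrevocably before the next one is seen.

Online embeddings were introduced in~\cite{IMSZ}, mainly in a probabilistic setting where the input is fixed in advance. Here we consider deterministic embeddings, so the adversary may react to the points placed so far. In this setting the optimal distortion of embedding $n$ points into the line is exponential in $n$~\cite{NR}. For Euclidean space of unbounded dimension it is $\sqrt n$ up to a logarithmic factor~\cite{NR,BFT}.

The plane was taken up by Licht, Newman and Rabinovich~\cite{LNR}. In their 2-paths game a Challenger exposes points of two far-apart paths. An Embedder must place them in a square, in which the ends of the paths are pinned so that continuous images would have to cross. One might expect the Challenger to locate the crossing by binary search, and so force exponential distortion. The main theorem of~\cite{LNR} is that the Embedder can achieve $O(q^2)$ for $q$ points. Polynomial bounds for solid graphs follow. As far as we know, the best previous lower bound was the offline bound $\Omega(q)$, both for the game and for arbitrary metrics.

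Our first result lowers the upper bound to $O(q^{8/5})$. We keep the basic idea of~\cite{LNR}: the crossing is hidden in an unexposed interval, and is handed to the other path when that interval is hit. In~\cite{LNR} a single point can force a long detour, which uses up room on the board. We use each detour to build a smaller copy of the game, so that the next long detour costs the Challenger $q^{2/5}$ points.

Our second result is a Challenger that forces distortion $\Omega(q^{3/2})$. It follows a pair of polygonal curves that cross an odd number of times. Subdivision guided by a topological invariant is a familiar method; see, e.g.,~\cite{HPV,Wei,NR}. The additional ingredient here is a sparsification step, which makes the cost of refining a curve in a disc depend only on the area of the disc.

The game is related to the problem of finding a crossing of two curves by evaluating them, introduced in~\cite{ADD}. Hollender, Maystre and Risse~\cite{HMR} proved a polynomial query lower bound for it, also by a construction that alternates between the curves; see~\cite{MS} for a variant. Our third result determines the deterministic query complexity of this problem.

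To sum up, the exponent of the 2-paths game, previously known to lie in $[1,2]$, lies in $[3/2,8/5]$. We have not been able to close the remaining gap.

\section{Notations and Preliminaries}
{\em Distortion of embedding:} For a map $\phi$ from $(X,\mu)$ to the Euclidean plane, the {\em expansion} is the maximum of $\|\phi(x)-\phi(y)\|/\mu(x,y)$ over pairs of exposed points. The {\em contraction} is the maximum of the reciprocal ratio. Their product is the distortion $dist(\phi)$.

\medskip\noindent
{\bf Solid graph metrics:} Let $G$ be a finite connected graph with positive edge lengths, known in advance. The space $X_G$ consists of all points of all edges, with the shortest-path metric. An exposed point is given by its edge and its position on that edge.

\medskip\noindent
{\bf The 2-Paths game~\cite{LNR}:} The space consists of two unit intervals $P_1,P_2$ with their usual metrics. Points on different intervals are at distance $1$. All images must lie in the {\em board} $S=[-\frac12,\frac12]^2$. The ends of $P_1$ are mapped to $(\pm\frac12,0)$, and the ends of $P_2$ to $(0,\pm\frac12)$. These four {\em terminals} are regarded as exposed from the start.

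The {\em crossing distortion} $dist^\times(\phi)$ is the expansion divided by the least distance between the images of an exposed point of $P_1$ and an exposed point of $P_2$. Clearly $dist^\times(\phi)\le dist(\phi)$.

\medskip\noindent
{\bf Odd crossings:} We use the Hanani--Tutte theorem~\cite{Han,Tut}: in every general-position drawing of $K_5$ or $K_{3,3}$ in the plane, some two edges with no common endpoint cross an odd number of times.

\medskip\noindent
{\bf Grid curves:} A segment of the {\em $\delta$-grid} is an axis-parallel segment with ends in $\delta\mathbb Z^2$.

\begin{observation}\label{obs:route}
Let $U$ be a bounded, open, simply connected region whose boundary consists of $O(1)$ segments of the $\delta$-grid, with slits allowed. Let $p_1,\dots,p_4$ be distinct grid points met in this order by a walk around the boundary. Assume that each lies inside a straight part of the walk or at the tip of a slit. Then $p_1$ can be joined to $p_2$, and $p_3$ to $p_4$, by disjoint simple arcs through $U$, each made of $O(1)$ segments of the $\frac\delta3$-grid.
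\end{observation}
Indeed, the points of $U$ at $\ell_\infty$-distance $\delta/3$ from the boundary form a simple closed curve that follows the walk. Join each $p_i$ to it by a segment of length $\delta/3$. We call the resulting arcs {\em routes}. A route has length $O(diam(U))$.

\begin{observation}\label{obs:grid}
Suppose that disjoint simple arcs, made of segments of the $\delta$-grid, are traversed at speed at least $v$. Two points of these arcs at distance $d<\delta$ lie on the same arc, and are visited within time $2d/v$ of each other.
\end{observation}
This holds because the two points lie on equal or adjacent grid edges.

\section{Our Results}
{\bf The 2-Paths game:} The following improves the bounds $O(q^2)$ and $O(n^2\log^{2+\epsilon}n)$ of~\cite[Theorem 1]{LNR}.

\begin{theorem}\label{thm:upper}
If $q$ is known in advance, a deterministic Embedder achieves expansion $O(q)$ and contraction $O(q^{3/5})$ on any $q$ points of the 2-paths game, and hence distortion $O(q^{8/5})$. If $q$ is not known, then for every fixed $\epsilon>0$ distortion $O(n^{8/5}\log^{2+\epsilon}n)$ can be achieved at every step $n\ge2$.
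\end{theorem}

\begin{theorem}\label{thm:lower}
There is a Challenger that forces $dist(\phi)\ge dist^\times(\phi)=\Omega(q^{3/2})$ after $q$ points, for every $q$ and every Embedder.
\end{theorem}

For crossing distortion this is tight. Thus any better lower bound must use contraction inside a single path.

\begin{theorem}\label{thm:cross}
If $q$ is known in advance, a deterministic Embedder achieves $dist^\times(\phi)=O(q^{3/2})$.
\end{theorem}

In the language of queries, let two $\lambda$-Lipschitz curves $[0,1]\to S$ join opposite terminals, let $0<\delta\le1$, and put $M=\lambda/\delta$. Lemma~\ref{lem:find} below finds a point on each curve, at distance less than $\delta$ from each other, with $O(M^{2/3})$ evaluations. By Theorem~\ref{thm:cross}, no better bound in terms of $M$ holds for deterministic algorithms.

\medskip\noindent
{\bf Solid graph metrics:} In the next theorem the constants depend on $G$.

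\begin{theorem}\label{thm:graphs}
The optimal distortion of embedding $q$ points of $X_G$ online into $\R^2$, with $q$ known, is $O(1)$ if $G$ is planar. Otherwise it is $\Omega(q^{3/2})$ and $O(q^{8/5})$.
\end{theorem}

Every $q$-point metric embeds offline with distortion $O(q)$, even into the line~\cite{Mat}. So Theorem~\ref{thm:graphs} separates the online and the offline worst cases in the plane.

\section{Proofs}
The case of unknown $q$ is treated in Appendix~\ref{app:unknown}. Theorem~\ref{thm:cross} is proved in Appendix~\ref{app:cross}.

\subsection{The 2-Paths game: the upper bound}\label{sec:upper}
We regard each path, after a linear rescaling, as an interval of {\em time}. The Embedder keeps a {\em drawing}: an injective piecewise linear map defined on both paths except for one open time interval, the {\em hole}. The drawing stops at a point $h$, the {\em head}, and resumes after the hole at a point $t$, the {\em tail}. Each exposed point is answered by its position in the drawing. Only parts with no exposed point are ever erased.

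Let $m=\lfloor q^{1/5}\rfloor+1$. The strategy has four levels, and a structure of level $k$ will withstand $q_k$ points. We set
\[
(q_0,q_1,q_2,q_3)=(1,m,m^2,m^5),\qquad (a_1,b_1)=(a_2,b_2)=(m,6),\qquad (a_3,b_3)=(m^2,6m).
\]
Thus $q<q_3$ and $a_kb_k=6q_k/q_{k-1}$.

\medskip\noindent
{\bf Wires and fences.} We define a box $Q_k=[0,\ell_k]\times[-w_k,w_k]$, and an arc $\Gamma_k$ in its upper half from $(0,1)$ to $(\ell_k,1)$. Certain segments of length $2$ of $\Gamma_k$ are called {\em slots}. Every slot has a {\em fence}: an arc from the top to the bottom of $Q_k$, symmetric about the $x$-axis, that meets $\Gamma_k$ only at the midpoint of the slot.

For $k=0$ let $\ell_0=6$ and $w_0=3$, and let $\Gamma_0$ be straight. Its only slot is $[2,4]\times\{1\}$, with fence $\{3\}\times[-3,3]$.

For $k\ge1$ write $\ell=\ell_{k-1}$, $w=w_{k-1}$, $b=b_k$, and put
\[
z=b+w+1,\qquad y_j=2+(j-1)(\ell+2),\qquad w_k=y_{b+1}+1.
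\]
For $j=1,\dots,b$, {\em block} $j$ is the image of $Q_{k-1}$ under $(u,v)\mapsto(z-v,\,y_j+u)$. The blocks thus form a vertical stack. A {\em bay} is the arc
\[
(0,1)\to(z-1,1)\to(z-1,y_{b+1})\to(2z,y_{b+1})\to(2z,1)\to(2z+1,1),
\]
with its part inside each block replaced by the image of $\Gamma_{k-1}$. The arc $\Gamma_k$ consists of $a_k$ consecutive horizontal translates of the bay, with a horizontal segment of length $2$ added at each end. Its slots are the slots of its blocks.

A slot in block $j$ already has a fence inside the block, which joins the left and right sides of the block. We extend it as follows, in the coordinates of the bay.
\begin{itemize}
\item From the left end, go horizontally to $x=j$, and then up to $y=w_k$.
\item From the right end, go horizontally to $x=z+w+j$, and then down to $y=0$.
\end{itemize}
Adding the mirror image in the $x$-axis gives the fence of the slot in $Q_k$. The same extension of the segment $[z-w,z+w]\times\{y_j+\ell+1\}$ is the {\em closing fence} of block $j$.

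Each fence has $O(1)$ segments and crosses $\Gamma_k$ once. Fences of different blocks are disjoint. A block of $\Gamma_k$ has at least $q_{k-1}$ slots. The length of $\Gamma_k$ is $\Theta(q_k)$, and
\[
\ell_k=\Theta(a_k(w_{k-1}+b_k)),\qquad w_k=\Theta(b_k\ell_{k-1}).
\]

\medskip\noindent
{\bf Necklaces.} A subarc of $\Gamma_k$ may be long, but there is always a short way around it. Replace the bays that it traverses completely by one solid rectangle, namely their $x$-range times $[\frac12,w_k-\frac12]$. In each of the at most two remaining bays, replace the blocks that it traverses completely by their bounding rectangle. Recurse in the at most two remaining blocks.

The result is the {\em necklace} of the subarc. It is a simply connected chain of $O(1)$ segments and rectangles of the $\frac12$-grid. It contains the subarc, lies above the $x$-axis, and avoids the rest of $\Gamma_k$. If the subarc ends in a slot or on a closing fence, the rectangles avoid the corresponding fence.

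\medskip\noindent
{\bf Ladders.} A {\em ladder} of level $k$ is a congruent copy of $Q_k$ carrying two {\em wires}. The {\em upper} wire is a time interval of one path, drawn along $\Gamma_k$. The {\em lower} wire is a time interval of the other path, drawn along the mirror image of $\Gamma_k$ from $(1,-1)$ on. Each runs towards the right side of the box at constant speed. Directions always refer to the ladder's own coordinates. Blocks and necklaces of the lower wire are defined by reflection. We use two kinds of positions.

\begin{itemize}
\item In the {\em starting position}, the head is $(0,w_k-1)$ and the tail is $(1,-1)$. The box contains no part of the drawing other than the head and the wires.
\item Let $s$ be a slot of the upper wire, with fence $F$. The ladder is {\em at $s$} if the following hold. The slot has been erased, and the hole is the second half of its time interval. The tail is the last point of $s$, and the head is the point of $F$ at distance $1$ from the bottom of the box. The drawing meets $F$ only at the head and at the lower wire. To the right of $F$ the box contains only the original wires, less the slot.
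\end{itemize}

For $k\ge1$, group the blocks of each bay into consecutive {\em pairs}. A pair consists of a first and a second upper block, and of their mirror images. There are $3q_k/q_{k-1}$ pairs. The Embedder has two moves.

\medskip\noindent
{\bf Laying a child.} Suppose that the ladder is at a slot, with fence $F$, in the first upper block of a pair. Let $Q$ be the second lower block of the pair, and let $F^*$ be its closing fence. The block $Q$ holds a copy of $\Gamma_{k-1}$ in one half, and its other half is empty. We give $Q$ the coordinates of $Q_{k-1}$ in which this copy is $\Gamma_{k-1}$.

From the region between $F$ and $F^*$ remove the necklaces of the two wires. One of the removed rectangles is $Q$. The lower necklace joins $F$ to $F^*$, and the upper one is attached to $F^*$ only. So two simply connected regions remain.

One region lies below the lower wire. In it, take a route from the head to the point $(0,w_{k-1}-1)$ of $Q$. In the other region, take a route from the point $(\ell_{k-1},-1)$ of $Q$ to the tail.

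Split the hole into four equal parts. Draw the first along the first route, and leave the second as the new hole. Draw the third along the mirror image of $\Gamma_{k-1}$ in $Q$, from $(1,-1)$ on. Draw the fourth along the second route. Now $Q$ is a ladder of level $k-1$ in starting position, called a {\em child}. Note that its upper wire is a part of the parent's lower wire.

\medskip\noindent
{\bf Hopping to a slot.} Let $s'$ be a slot of the upper wire with no exposed point. Let $p$ be its first point and $F'$ its fence. Let $y$ be the point where the lower wire crosses $F'$, and let $h'$ be the point of $F'$ at distance $1$ from the bottom. Erase $s'$. We shall exhibit a polygon $W$ with $O(1)$ sides, to the left of $F'$, such that:
\begin{quote}
the drawing inside $W$ consists of an arc from some $x\in\partial W$ to $p$ and an arc from $t$ to $y$; these arcs have disjoint necklaces meeting $\partial W$ only at $x$ and $y$; and $x,h,y,h'$ occur on $\partial W$ in this cyclic order.
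\end{quote}
Removing the two necklaces from $W$ leaves a simply connected region, whose boundary walk meets $h,t,h',p$ in this order. By Observation~\ref{obs:route} there are disjoint routes from $h$ to $t$ and from $p$ to $h'$. Draw the hole along the former, and the first half of the time of $s'$ along the latter. The ladder is now at $s'$. We hop in two situations.

\begin{enumerate}
\item {\em The ladder is in starting position.} Let $W$ be the part of the box to the left of $F'$, and let $x=(0,1)$.

\item {\em The most recent child $Q$ is at one of its own slots, with fence $f$, and $s'$ lies in a later pair.} Let $F,F^*$ be the fences used when $Q$ was laid. From the region between $F$ and $F'$ remove the part of $Q$ preceding $f$. Also remove the first route, the lower necklace from $F$ to $Q$, and the area that these two enclose with $F$ and $Q$. The removed set is a polygon attached to $F$ along an arc. Let $W$ be the remaining polygon, and let $x$ be the point where the child's lower wire crosses $f$.

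The arc from $x$ to $p$ follows the child's lower wire, the second route, and the parent's upper wire. The arc from $t$ to $y$ follows the parent's lower wire. For their necklaces, use the child's necklaces inside $Q$, the second route itself, the necklaces of the laying step elsewhere up to $F^*$, and new necklaces beyond $F^*$.

To check the order, walk along $f$ from the child's top to its bottom, meeting $x$ and then $h$. The boundary of $W$ then returns to $F$ along $Q$ and the lower necklace. It goes up $F$, along the top of the parent's box, and down $F'$, where it meets $y$ and then $h'$.
\end{enumerate}

Both moves keep the drawing injective. Routes made while laying a child lie on the $\frac16$-grid, and routes made while hopping lie on the $\frac1{18}$-grid. The latter are left behind a fence and are never obstacles for a later route. Hence the whole drawing always lies on the $\frac1{18}$-grid, and the $O(1)$ bounds above are absolute.

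\medskip\noindent
{\bf Algorithm.} Scale the board to a grid square of side $\Theta(m^3)$ that contains $Q_3$ well inside it. Draw $P_1$ from the left terminal to $(0,1)$, along $\Gamma_3$, and on to the right terminal. Draw $P_2$ from the top terminal to $(0,w_3-1)$, leave a hole of duration $m^3$, and continue along the lower wire and on to the bottom terminal. The four outer arcs are disjoint grid arcs of length $O(m^3)$. Everything is drawn at speed $m^{-3}$, so each path has duration $\Theta(m^8)$.

The {\em load} of a ladder is the number of exposed points in the original time intervals of its two wires. A ladder of level $k$ is {\em exhausted} if its load is at least $q_k$, or if its parent is exhausted. One of its pairs is {\em heavy} if the original time intervals of the four blocks contain at least $q_{k-1}$ exposed points in total. Otherwise the pair is {\em light}. We call the following procedure on the ladder $Q_3$.

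\medskip\noindent
{\sc Run}$(L)$, for a ladder $L$ of level $k$ that is in starting position and is not exhausted.

If $k=0$, hop to the slot, wait until $L$ is exhausted, and return. If $k\ge1$, repeat:
\begin{enumerate}
\item Take the first light pair that comes after all pairs taken so far.
\item Hop to a slot with no exposed point in its first upper block.
\item If $L$ is exhausted, return.
\item Lay a child $Q$ in this pair, and call {\sc Run}$(Q)$.
\end{enumerate}
Points arrive only while the procedure waits. A new point counts as exposed at once. The procedure then runs until it waits again, and only then is the point answered.

\begin{lemma}\label{lem:valid}
As long as at most $q$ points are exposed, every step can be carried out. Whenever a point is answered, the hole contains no exposed point.
\end{lemma}
\begin{proof}
A new child is not exhausted: its parent is not, its upper wire lies in a light pair, and its lower wire has no exposed point. If a running ladder becomes exhausted, so do its running descendants, and all of them return before the next point arrives. Thus a running ladder of level $k$ has load at most $q_k$, and so at most $q_k/q_{k-1}$ heavy pairs.

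In Step 1 all pairs skipped earlier are heavy. A pair taken earlier is heavy too, unless its child returned only because $L$ was exhausted. That can happen only to the last pair taken. Since $3q_k/q_{k-1}\ge q_k/q_{k-1}+2$, a later light pair exists. Its first upper block has at least $q_{k-1}$ slots, so Step 2 is possible. Every call returns with its ladder at a slot, as the next hop requires.

The ladder $Q_3$ is never exhausted, since $q<q_3$. So the procedure always reaches a wait. At a wait the hole lies in a wire of a level-$0$ ladder of load $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for known $q$]
Call the reciprocal of the speed of a wire its {\em slowness}. If a ladder of level $k$ has slownesses $(\sigma,\sigma')$ on its upper and lower wires, its children have slownesses $(\sigma',\Theta(\sigma/q_{k-1}))$. Up to constant factors we get:
\[
\begin{array}{c|cc|cc}
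k&\ell_k&w_k&\text{upper slowness}&\text{lower slowness}\\ \hline
3&m^3&m^2&m^3&m^3\\
2&m&m&m^3&m\\
1&m&1&m&m^2\\
0&1&1&m^2&m
\end{array}
\]
A route made by a move of level $k$ has length at least $\frac1{18}$ and at most $O(\ell_k+w_k)$. Its duration is comparable to one of the two slownesses of level $k$. The exception is the route that fills the starting hole. Its duration is comparable to the upper slowness of level $k+1$, or is $m^3$ if $k=3$.

By the table, all speeds in the drawing therefore lie between $\Omega(m^{-3})$ and $O(1)$. At a wait, the head and the tail are at distance $O(1)$ and the hole has duration $\Omega(1)$. So the drawing is $O(1)$-Lipschitz in time, also across the hole.

Now divide time by $\Theta(m^8)$ and lengths by $\Theta(m^3)$, to return to the original game. The expansion is $O(m^5)=O(q)$. Two points that were at least $\frac1{18}$ apart before rescaling are contracted by $O(m^3)=O(q^{3/5})$, since $\mu\le1$. Closer pairs are contracted by $O(1)$, by Observation~\ref{obs:grid}.
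\end{proof}

\subsection{The 2-Paths game: the lower bound}\label{sec:lower}
We treat the game and a nonplanar graph $G$ together. In the game the {\em paths} are $P_1,P_2$. In $G$ they are the subdivided edges of a fixed subdivision of $K_5$ or $K_{3,3}$, which exists by Kuratowski's theorem. Two paths are {\em independent} if they are disjoint. In the next lemma the board may be scaled to any side of at least $10$.

\begin{lemma}\label{lem:find}
Let $H$ be a power of $2$, and parametrize each path by $[0,H^3]$. By exposing $O(H^2)$ points, the Challenger can force the exposed points to violate the following condition.
\begin{quote}
$(*)$\quad $\|\phi(s)-\phi(s')\|\le|s-s'|$ on each path, and the images of points on independent paths are at distance at least $10$.
\end{quote}
\end{lemma}

The Challenger stops as soon as $(*)$ fails, so we may assume it throughout the proof.

Partition the plane (in the game, the board) into congruent square cells of side between $\frac12$ and $1$. Choose a representative point in each cell, with no three collinear. In the game, let the terminals represent their own cells, and choose the other representatives in the interior of the board. For an exposed point $s$, let $\hat s$ be the representative of the cell of $\phi(s)$. Thus $\|\hat s-\phi(s)\|<2$.

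A {\em link} is an interval $[s,s']$ of a path whose ends are exposed and whose length $\tau=s'-s$ is in $\{1,2,4,\dots\}$. We view it as an edge, possibly a loop, drawn straight from $\hat s$ to $\hat s'$. A {\em chain} is a set $R$ of non-overlapping links of one path, and $\partial R$ is its set of vertices of odd degree. A {\em trail} is a chain whose links can be ordered into a walk.

Chains $R,B$ of independent paths share no vertex. We write $R\cdot B\in\mathbb F_2$ for the parity of the number of crossing pairs of links. It is additive in each argument.

To {\em bisect} a link is to expose its midpoint and replace the link by its two halves. This preserves $\partial R$. Let $v$ represent an exposed point of an independent path. The link $[s,s+\tau]$ is {\em safe} for $v$ if $\|\phi(s)-v\|>\tau+2$. A chain is safe for a set of such points if all of its links are safe for all of them. Condition $(*)$ implies:
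\begin{enumerate}
\item[(i)] Links of length $1$ are safe.
\item[(ii)] The halves of a safe link are safe.
\item[(iii)] Bisecting a link of $R$ that is safe for $\partial B$ preserves $R\cdot B$.
\end{enumerate}
For (iii), the link and its halves form a possibly degenerate triangle within distance $\tau+2$ of $\phi(s)$. The triangle contains no point of $\partial B$, so $B$ crosses its boundary an even number of times.

\begin{claim}\label{cl:refine}
There is a constant $C$ with the following property. Let $r$ be a power of $2$, and let $R$ be a chain with links of length at most $r$. Let $B$ be a possibly empty chain of an independent path, such that $R$ is safe for $\partial B$. Let $Z$ consist of at most $17$ representatives of exposed points of paths independent of the path of $R$. By exposing at most $Cr^2$ points one can obtain a chain $R'$, with links of length at most $r$, that is safe for $Z$ and satisfies
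\[
\partial R'=\partial R,\qquad R'\cdot B=R\cdot B,\qquad |R'|\le|R|+Cr^2.
\]
\end{claim}
\begin{proof}
For $\tau=r,r/2,\dots,2$ in turn, let $E$ be the set of current links of length $\tau$ that are not safe for $Z$. The ends of these links are mapped within distance $2\tau+2$ of $Z$, and hence into $O(\tau^2)$ cells. The vectors $(\partial e,\ e\cdot B)$, $e\in E$, therefore span a space of dimension $O(\tau^2)$ over $\mathbb F_2$. So their sum equals the sum over some $E'\subseteq E$ of size $O(\tau^2)$. Discard $E\setminus E'$, and bisect the links of $E'$.

By (ii) and (iii), this preserves the boundary, the parity with $B$, and safety for $\partial B$. By (i), all links are safe for $Z$ at the end. The number of bisections is $\sum_\tau O(\tau^2)=O(r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $A=8(C+1)$. An {\em $r$-witness} consists of trails $R,B$ of independent paths with $R\cdot B=1$, such that each trail is safe for the boundary of the other and has at most $Ar^2$ links, all of length at most $r$.

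{\em Finding an $H$-witness.} Expose the multiples of $H$ on each path, obtaining a chain of $H^2$ links. Apply Claim~\ref{cl:refine} to it, with $B$ empty and with $Z$ representing the ends of the paths independent of it. The boundary of the new chain consists of the representatives of the two ends of the path. These are distinct; in $G$ this is because any two branch vertices lie on independent paths. Keep only a trail between them.

In the game, the two trails lie in the board and join opposite terminals, so they cross an odd number of times. In $G$, the trails form a drawing of $K_5$ or $K_{3,3}$. A small perturbation puts it in general position without changing the crossings of independent trails. By the Hanani--Tutte theorem, two independent trails cross an odd number of times. In both cases we have an $H$-witness.

{\em Halving $r$.} Let $R,B$ be an $r$-witness with $r\ge2$. Bisect all links of length $r$. Then cut the two trails into consecutive, possibly empty, subtrails $R_1,\dots,R_{16}$ and $B_1,\dots,B_{16}$, each with at most $Ar^2/8+1$ links. The sets $Z_R=\bigcup_i\partial R_i$ and $Z_B=\bigcup_j\partial B_j$ have at most $17$ points each.

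Apply Claim~\ref{cl:refine} to every $R_i$, with the chain $B$ and the set $Z_B$. The union $R'$ of the resulting chains $R'_i$ satisfies $\partial R'=\partial R$ and $R'\cdot B=1$. In particular $B$ is safe for $\partial R'$. Now apply the claim to every $B_j$, with the chain $R'$ and the set $Z_R$. We get
\[
\sum_{i,j}R'_i\cdot B'_j=1,
\]
so $R'_i\cdot B'_j=1$ for some $i,j$. Each of these two chains is safe for the boundary of the other.

A chain with at most two boundary points splits into closed trails and at most one open trail with the same boundary. Hence some trail of $R'_i$ and some trail of $B'_j$ cross an odd number of times. Each has at most $Ar^2/8+1+Cr^2\le A(r/2)^2$ links. They form an $(r/2)$-witness, obtained with $O(r^2)$ new points.

{\em The end.} After $O(H^2)$ points in total we have a $1$-witness. Two of its links, $[s,s+1]$ and $[s',s'+1]$, belong to independent paths and cross. They are drawn within distance $3$ of $\phi(s)$ and $\phi(s')$, respectively. Thus $\|\phi(s)-\phi(s')\|\le6$, violating $(*)$.
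\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:graphs}]
The Challenger does not know the scale used by the Embedder, and so works in phases. First the ends of the paths are exposed. At the start of a phase, let $\lambda$ be the current expansion, and let $\delta$ be the least distance between images of exposed points on independent paths. If $\delta=0$ the distortion is infinite. Otherwise put $\Delta=\lambda/\delta$. Note that $\Delta$ is at least the reciprocal of the diameter of the space.

Scale the plane by $20/\delta$. Parametrize each path linearly by $[0,H^3]$, where $H\ge1$ is the least power of $2$ such that $H^3$ is at least $40\Delta$ times the length of the longest path. A violation of $(*)$ now means that $\lambda$ has doubled or that $\delta$ has halved. By Lemma~\ref{lem:find}, a phase of $O(\Delta^{2/3})$ points at least doubles $\Delta$.

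Summing a geometric series, the number $q$ of points exposed at any moment is $O(\Delta^{2/3})$ for the current $\Delta$. In the game, $\Delta=dist^\times(\phi)$. In $G$ we have $dist(\phi)\ge\rho\Delta$, where $\rho>0$ is the least distance in $X_G$ between independent paths.
\end{proof}

\subsection{Applications to solid graph metrics}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:graphs}]
A polygonal drawing of a planar $G$ without crossings is bi-Lipschitz, and serves for every $q$.

For nonplanar $G$, fix a polygonal drawing with finitely many crossings. Arrange that each crossing is the center of a small square, that the squares are disjoint, and that the two edges follow the midlines of the square and continue straight for a while beyond it. Up to constant factors, the two arcs in a square form the metric of the 2-paths game. Play a separate game in each square by Theorem~\ref{thm:upper}, and embed all other points by the fixed drawing.

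Cutting a shortest path of $X_G$ at the terminals shows that the expansion is $O(q)$. The contraction is $O(1)$ for two points outside the squares, and $O(q^{3/5})$ for two points in one square. Finally, let $x$ belong to a square and let $y$ not belong to it. If $y$ is on the straight continuation at a terminal $v$ of that square, then
\[
\|\phi(x)-\phi(y)\|\ge\max\{\|\phi(x)-\phi(v)\|,\|\phi(v)-\phi(y)\|\}=\Omega(q^{-3/5}\mu(x,y)).
\]
Otherwise the two images are at distance $\Omega(1)$.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:upper} for unknown $q$}\label{app:unknown}
As in~\cite{LNR}, we divide the paths according to a convergent series. Each part receives its bays only when enough points have been exposed to pay for their distortion. Constants in this section depend on $\epsilon$.

\medskip\noindent
{\bf The embedding.} We work directly in $S$. The top ladder has the box $[-\frac14,\frac14]^2$. Its wires initially lie on the lines $y=\pm\frac18$ and have speed $\Theta(1)$. It is joined to the terminals as before, and starts with a hole of constant duration.

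For $j\ge1$ let $m_j=2^j$ and $\alpha_j=j^{-1-\epsilon/2}$. Let $u_j$ be the largest power of $2$ not exceeding $\eta\alpha_j/m_j^3$, where $\eta>0$ is a small constant. The starting position is taken with $u_1$ as the unit of length.

Starting at $x=-\frac18$, mark off consecutive vertical strips, called {\em sections}. Section $j$ consists of $2m_j^2$ narrower strips, called {\em lots}. A lot is as wide as a bay of $\Gamma_3$ with parameter $m_j$, scaled by $u_j$. So a lot has width $\Theta(m_ju_j)$, and section $j$ has width $\Theta(\alpha_j)$. We choose $\eta$ so that all sections end before $x=\frac18$ and all scaled bays have height less than $\frac1{16}$.

Section $1$ is {\em built} at the start, and section $j\ge2$ is built when $m_j^2$ points have been exposed. To build it, choose $m_j^2$ lots with no exposed point in their interior. In each of them replace the upper segment by a scaled bay, and the lower segment by its mirror image. Prolong the fences vertically, to the $x$-axis and to the top and bottom of the box. In section $j$ the unit of length is $u_j$.

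Run the top-level procedure of Section~\ref{sec:upper}. At step $n$, take pairs from section $j=j(n)$, the least $j$ with $n<m_j^5$, and use $m=m_j$ for their children. When $n$ reaches $m_j^5$, declare the current child exhausted and hop into section $j+1$. That section has already been built, since $m_{j+1}^2<m_j^5$. Straight lots between complete bays are absorbed into the rectangle of a necklace. The moves and the proof of Lemma~\ref{lem:valid} are otherwise unchanged.

\medskip\noindent
{\bf Distortion analysis.} Fix $n$ and $j=j(n)$, so that $m_j^5=\Theta(n)$. The bays of section $i$ have speed $\Theta(m_i^2)$, which is $O(n)$ for every built section. Their slots have duration $\Theta(\alpha_im_i^{-5})$. Top-level routes have length $O(1)$, and hence speed $O(n/\alpha_j)$. The lower levels are scaled copies of those of Section~\ref{sec:upper}, and have speed $O(n)$. So the expansion is $O(n/\alpha_j)$. Moreover, all speeds are $\Omega(1)$.

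For the contraction, call a point {\em early} if it precedes the end of section $j+1$ on its path, and {\em late} if it follows the beginning of that section.
\begin{itemize}
\item Early points lie on the $\frac{u_{j+1}}{18}$-grid. By Observation~\ref{obs:grid}, two of them are contracted by $O(1/u_{j+1})=O(n^{3/5}/\alpha_j)$.
\item A point that is not late and a point that is not early are at distance $\Omega(\alpha_j)$.
\item Two late points on different paths are at distance $\Omega(1)$. Two late points on one path, in equal or adjacent lots, are contracted by $O(m_i)=O(\sqrt n)$, where $i$ is the last built section. This again follows from Observation~\ref{obs:grid}. Any other two late points are contracted by $O(1)$, since every point stays in its own lot and adjacent lots have comparable widths.
\end{itemize}
The distortion is therefore $O(n^{8/5}/\alpha_j^2)=O(n^{8/5}\log^{2+\epsilon}n)$. \qed

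\section{Proof of Theorem~\ref{thm:cross}}\label{app:cross}
We again keep a drawing with one hole. The two paths stay disjoint, but now a path may cross itself.

Let $m=\Theta(\sqrt q)$ be odd, with $m^2\ge2q+2$. Take an $m\times m$ array of square tiles of side $8$. Number the tiles row by row from the top left, reversing direction in each row. Two rectilinear wires run through the tiles in this order at speed $1/m$, at distance $1$ on either side of the polygonal line through their centers. They enter through the left side of the first tile, with $P_1$ above $P_2$, and leave through the right side of the last tile.

{\em Gate} $i$ is the common side of tiles $i$ and $i+1$, and gate $0$ is the entrance. At gate $i\ge1$ each wire has a slot of length $2$ centered on the gate. The Embedder is {\em at gate $i$} if the following hold.
\begin{itemize}
\item One wire, $X$, crosses the gate, and the other wire, $Y$, has the hole.
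\item The tail $t$ is on $Y$, at distance $1$ beyond the gate.
\item The head $h$ is on the gate, at distance $1$ from $X$ on the side away from $Y$.
\item Nothing else has changed in the tiles after $i$.
\end{itemize}
We start at gate $0$, with $X=P_1$ and a hole of duration $m$. The four outer ends are joined to the terminals of a board of side $\Theta(m)$, as in Section~\ref{sec:upper}, at speed $1/m$. Each path has duration $\Theta(m^3)$.

Suppose that a point of the hole is exposed. Let $i'>i$ be the first gate at which the slot of $X$ has no exposed point. Erase this slot, and let $p$ be its first point. Let $h'$ be the point of gate $i'$ at distance $1$ from $Y$, on the side away from $X$.

The union $W$ of the tiles $i+1,\dots,i'$ is a polygon with $O(1)$ sides. Let $K$ be the polygon formed by the points of $W$ at $\ell_\infty$-distance at least $2$ from $\partial W$. The drawing meets the annulus $W\setminus K$ in four segments. Two are slits, ending at $t$ and at $p$. The other two cross the annulus: a segment of $X$ at gate $i$, with midpoint $x$, and a segment of $Y$ at gate $i'$, with midpoint $y$.

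The last two segments cut the annulus into two simply connected regions. The boundary of one meets $x,h,y,p$ in this order, and the boundary of the other meets $x,t,y,h'$. By Observation~\ref{obs:route}, there are disjoint routes $h\to y$ and $p\to x$ in the first region, and disjoint routes $y\to t$ and $x\to h'$ in the second. Draw the hole along $h\to y\to t$, and the first half of the erased slot along $p\to x\to h'$. The path of $Y$ crosses itself at $y$, the path of $X$ crosses itself at $x$, and the two paths remain disjoint. The Embedder is now at gate $i'$, with the roles of the wires exchanged, and answers the new point.

There are at most $q$ moves. At most $q$ gates are skipped in total, since each skipped gate has an exposed point in a slot. So the Embedder never passes gate $2q$.

Every new arc has length $O(m)$ and duration $m$, and the head and the tail are at distance $O(1)$. So the drawing is $O(1)$-Lipschitz in time. The two paths are disjoint and lie on the $\frac13$-grid, so they are at distance at least $\frac13$. Since each has duration $\Theta(m^3)$, we conclude that $dist^\times(\phi)=O(m^3)=O(q^{3/2})$. \qed

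\end{document}
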